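\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of barely supercritical scattering]
{A short proof of scattering for radial solutions of a loglog energy-supercritical Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roy's theorem that radial solutions of
$i\partial_t u+\Delta u=|u|^{\frac{4}{n-2}}u\,\log^{\gamma}(\log(10+|u|^2))$, $n\in\{3,4,5\}$,
with data in $\dot H^1\cap\dot H^k$ are global and scatter. Here $k>1$, and $k\le2$ if $n=5$.
We follow a single function of time, $\|u(t)\|_{L^q}$, with $q$ slightly larger than $\frac{2n}{n-2}$.
It satisfies a Volterra inequality, and the inequalities of Hardy and Morawetz make it small on average
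at some time scale. A continuity argument then bounds it. No concentration analysis is needed, and no global
result on the energy-critical equation is used. The proof works for every $\gamma>0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\in\{3,4,5\}$, $p:=\frac{4}{n-2}$ and $\gamma>0$. This paper is about the defocusing equation
\begin{equation}\label{Eqn:NLS}
i\partial_t u+\Delta u=f(u):=|u|^{p}u\,g(|u|),\qquad g(\rho):=\log^{\gamma}\big(\log(10+\rho^2)\big).
\end{equation}
If $g$ is replaced with $1$ one obtains the energy-critical equation, whose scaling
$u\mapsto\lambda^{\frac{n-2}{2}}u(\lambda^2t,\lambda x)$ preserves the $\dot H^1$ norm. Its local theory is due to
Cazenave and Weissler \cite{CW}. For radial data, Bourgain \cite{B} obtained global existence and scattering
when $n\in\{3,4\}$, and Grillakis \cite{G} obtained global regularity when $n=3$. Tao \cite{T} simplified Bourgain's
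argument and extended it to all $n\ge3$.

Since $g$ is unbounded, \eqref{Eqn:NLS} lies just beyond this theory. Wave equations of the same kind were treated in
\cite{Twave,Rwave}. Equation \eqref{Eqn:NLS} was studied by Roy for radial data in
$\tilde H^k:=\dot H^1(\mathbb R^n)\cap\dot H^k(\mathbb R^n)$ and small $\gamma$, first for $k>\frac n2$ and
$n\in\{3,4\}$ \cite{R1}, and then down to $k>1$ \cite{R2}. See \cite{R3} for a focusing analogue.
Our purpose is to give a simpler proof of the main theorem of \cite{R2}.

Set $I_3=I_4:=(1,\infty)$ and $I_5:=(1,2]$. Given $k\in I_n$, we fix the exponents $\nu,q,a,r$ by
\begin{equation}\label{Eqn:Exponents}
\nu:=\min\Big(\frac1{16},\frac{k-1}{2}\Big),\qquad
\frac nq=\frac{n-2}{2}-2\nu,\qquad
\frac2a=\frac n2-\frac nr=1-\nu .
\end{equation}
An \emph{$\tilde H^k$-solution} on an interval $I\ni0$ is a function $u\in\mathcal C(I,\tilde H^k)$ such that
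\begin{equation}\label{Eqn:Duhamel}
u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-t')\Delta}f(u(t'))\,dt',\qquad t\in I.
\end{equation}
Its energy is
\[
E(u(t)):=\int_{\mathbb R^n}\tfrac12|\nabla u(t)|^2+F(u(t))\,dx,\qquad F(z):=\int_0^{|z|}\rho^{p+1}g(\rho)\,d\rho .
\]
The following local result is proved in the appendix.

\begin{prop}\label{Prop:Local}
Let $k\in I_n$ and $\|u_0\|_{\tilde H^k}\le A$. There is an $\tilde H^k$-solution on $[-T,T]$ for some $T=T(A)>0$.
On any interval, $\tilde H^k$-solutions are unique, conserve the energy, and satisfy
$Du,D^ku\in L^a_tL^r_x$ locally in time, where $D:=(-\Delta)^{1/2}$.
\end{prop}

Thus a solution can be continued as long as its $\tilde H^k$ norm stays bounded. By uniqueness it is radial if $u_0$ is,
and it agrees with the solution constructed in \cite{R1,R2}. Our main result is the following.

\begin{thm}\label{Thm:Main}
Let $n\in\{3,4,5\}$, $k\in I_n$ and $\gamma>0$. If $u_0\in\tilde H^k$ is radial, then the $\tilde H^k$-solution of
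\eqref{Eqn:NLS} with data $u_0$ is global, and there are $u_{0,\pm}\in\tilde H^k$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_{0,\pm}\|_{\tilde H^k}=0 .
\]
Moreover
\begin{equation}\label{Eqn:MainBound}
\|u\|_{L_t^\infty\tilde H^k(\mathbb R)}
+\|u\|_{L_t^{\frac{2(n+2)}{n-2}}L_x^{\frac{2(n+2)}{n-2}}(\mathbb R)}\le C\big(\|u_0\|_{\tilde H^k}\big).
\end{equation}
\end{thm}

\begin{rem}
The theorem of \cite{R2} is the case $\gamma<\frac1{2744}$, $\frac1{1600}$, $\frac1{3380}$ for $n=3,4,5$ respectively,
with $k<\frac43$ if $n=5$.
\end{rem}

\begin{rem}
The proof applies without change to $g(\rho)=\log^\gamma(10+\rho^2)$ if $0<\gamma<\nu^2/8$. The size of $\gamma$
matters only in \eqref{Eqn:Close}.
\end{rem}

We now fix the notation and list the standard estimates that we need.

Implicit constants may depend on $n,k,\gamma$ and on the exponents involved. In statements about a solution they may also
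depend on an upper bound $E$ for its energy. Any other dependence is indicated. We write $2^*:=\frac{2n}{n-2}=p+2$, and
we regard $\dot H^1$ as a subspace of $L^{2^*}$. A prime on an exponent denotes the conjugate exponent.
We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
For $\Phi:\mathbb C\to\mathbb C$, $\Phi^{(j)}$ denotes the real derivatives of order $j$.

The function $g$ is increasing, $g(0)>0$, $g(3)\ge1$, and for $B\ge1$ and $\kappa>0$
\begin{equation}\label{Eqn:g}
|g^{(j)}(\rho)|\lesssim_j\rho^{-j}g(\rho),\qquad g(2\rho^B)\lesssim_B g(\rho),\qquad g(\rho)\lesssim_\kappa1+\rho^\kappa .
\end{equation}
Hence $F(z)\approx|z|^{2^*}g(|z|)$ and $|f^{(j)}(z)|\lesssim_j|z|^{p+1-j}g(|z|)$ for $z\ne0$. Also $f\in\mathcal C^2$,
since $p\ge\frac43$. As $1+2\nu\le k$, the Sobolev embedding gives $\tilde H^k\subset L^{2^*}\cap L^q$. In particular the
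energy is bounded in terms of $\|u_0\|_{\tilde H^k}$. By H\"older's inequality,
\begin{equation}\label{Eqn:Holder}
\big\||v|^d\big\|_{L^b}\le\|v\|_{L^{2^*}}^{d-\theta}\|v\|_{L^q}^{\theta}
\qquad\text{if}\quad0\le\theta\le d,\quad\frac nb=\frac{n-2}{2}\,d-2\nu\theta .
\end{equation}

Let $\|w\|_{S(J)}:=\|w\|_{L_t^\infty L_x^2(J)}+\|w\|_{L_t^aL_x^r(J)}$. For $t_0\in J$, the Strichartz estimate
(see \cite{KT}) reads
\begin{equation}\label{Eqn:Strich}
\|w\|_{S(J)}\le C_0\big(\|w(t_0)\|_{L^2}+\|i\partial_tw+\Delta w\|_{L_t^{a'}L_x^{r'}(J)}\big).
\end{equation}
Since $a\le\frac{32}{15}$, interpolation and the Sobolev embedding give
\begin{equation}\label{Eqn:Embed}
\|w\|_{L_t^{1/\nu}L_x^q(J)}+\|w\|_{L_t^{\frac{2(n+2)}{n-2}}L_x^{\frac{2(n+2)}{n-2}}(J)}\lesssim\|Dw\|_{S(J)} .
\end{equation}
We also use the dispersive estimate
$\|e^{it\Delta}\|_{L^{\sigma'}\to L^\sigma}\lesssim|t|^{\frac n\sigma-\frac n2}$ for $\sigma\ge2$,
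Hardy's inequality $\|v/|x|\|_{L^2}\lesssim\|\nabla v\|_{L^2}$, and the usual fractional chain rule for powers:

\begin{prop}[see \cite{ChW} and the appendix of \cite{K2}]\label{Prop:Chain}
Let $s>0$, $d\ge2$, and let $r_0,r_1,b\in(1,\infty)$ satisfy $\frac1{r_0}=\frac1{r_1}+\frac1b$.
Assume that $\Phi\in\mathcal C^m$ for some integer $m\in[s,d]$, with $|\Phi^{(j)}(z)|\le|z|^{d-j}$ for $0\le j\le m$. Then
\[
\|D^s\Phi(v)\|_{L^{r_0}}\lesssim\big\||v|^{d-1}\big\|_{L^b}\|D^sv\|_{L^{r_1}} .
\]
The same estimate holds for all $s>0$ if $\Phi$ is a monomial of degree $d$ in $z,\bar z$.
\end{prop}

Let us describe the proof. To a solution on $[0,T]$ we attach the continuous functions
\[
h(t):=\|u(t)\|_{L^q},\qquad h_0(t):=\|e^{it\Delta}u(0)\|_{L^q},\qquad0\le t\le T,
\]
and we set $h(t):=0$ for $t<0$. Under the energy-critical scaling, $h$ has the dimension of $t^{-\nu}$. The key
proposition says that, for two scale-invariant norms, smallness passes from $h_0$ to $h$ on an interval that ends at any
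prescribed time and is not too short.

\begin{prop}\label{Prop:Key}
Let $M\ge3$. There are $\eta>0$ and $\Lambda\ge1$, depending only on $n,k,\gamma,E,M$, with
\begin{equation}\label{Eqn:Lambda}
\log\Lambda\lesssim g(M)^{8/\nu^2},
\end{equation}
such that the following holds. Let $u$ be a radial $\tilde H^k$-solution on $[0,T]$ with energy at most $E$ and $h\le M$.
For every $t_0\in(0,T]$ and $\ell_0>0$ there is $\ell\in[\ell_0/\Lambda,\ell_0]$ such that, with
$J:=[t_0-\ell,t_0]\cap[0,T]$,
\begin{align}
\ell^\nu\|h_0\|_{L^\infty(J)}\le\eta\quad&\Longrightarrow\quad\ell^\nu\|h\|_{L^\infty(J)}\le3\eta,\label{Eqn:KeyA}\\
\|h_0\|_{L^{1/\nu}(J)}\le\eta\quad&\Longrightarrow\quad\|h\|_{L^{1/\nu}(J)}\le3\eta.\label{Eqn:KeyB}
\end{align}
\end{prop}

In Section \ref{Sec:Thm} we use \eqref{Eqn:KeyA} to bound $h$ in $L^\infty$, and then \eqref{Eqn:KeyB} to bound it in
$L^{1/\nu}$. The theorem follows from these two bounds and \eqref{Eqn:Strich}. Proposition \ref{Prop:Key} is proved in
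Section \ref{Sec:Key}, using a Volterra inequality for $h$ derived in Sections \ref{Sec:Split} and \ref{Sec:Cons}.

The proof in \cite{R2} follows the scheme of \cite{B,T}. It finds a bubble of mass on each of many time intervals, moves
the bubbles to the origin, and counts the intervals by a combinatorial algorithm. This gives a spacetime bound that is
exponential in a power of $g$. The bootstrap is then closed on the $\tilde H^k$ norm, which costs a second exponential.
For this reason $\gamma$ must be small and all powers of $g$ must be tracked. We extract no bubbles and need no such
algorithm. Moreover we close the estimate on $h$ itself, at the cost of one exponential, so the power of $g$ in
\eqref{Eqn:Lambda} is irrelevant. The Jensen-type inequalities, the adapted Leibniz rule and the Besov estimates of
\cite{R2} are replaced by cutting $f$ in two.

Several of the ideas we use are borrowed. Estimating a Lebesgue norm of $u(t)$ by separating the remote past from the
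recent past, and finding a quiet period by a Morawetz inequality, is the classical method of subcritical scattering
\cite{MS,LS,GV}. In the critical case, Grillakis \cite{G} also controls a fixed-time norm, namely $L^\infty$.
The localized Morawetz and mass estimates come from \cite{B,G}, and we derive them as in \cite{T}.
The smoothing of the remote past, and the comparison with the linear evolutions from both ends of the time interval, are
ideas of \cite{T}. That only boundedly many scales can carry mass at a given time is the last step in \cite{B,T}; for us
it is the first.

\section{Splitting the nonlinearity}\label{Sec:Split}

The next lemma shows that, when $\|v\|_{L^q}\le M$, the factor $g(|v|)$ behaves like the constant $g(M)$.
Define $b_\theta$ by $\frac n{b_\theta}=2-2\nu\theta$.

\begin{lem}\label{Lem:Split}
Let $0\le\theta\le\frac54$, $M\ge3$, $\|v\|_{L^{2^*}}\le A$ and $\|v\|_{L^q}\le M$. Then
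\begin{equation}\label{Eqn:Potential}
\big\||v|^pg(|v|)\big\|_{L^{b_\theta}}\lesssim_A g(M)\|v\|_{L^q}^\theta .
\end{equation}
If moreover $0<s\le2$, $r_0,r_1\in(1,\infty)$ and $\frac1{r_0}=\frac1{r_1}+\frac1{b_\theta}$, then
\begin{equation}\label{Eqn:Nonlin}
\|D^sf(v)\|_{L^{r_0}}\lesssim_A g(M)\|v\|_{L^q}^\theta\|D^sv\|_{L^{r_1}} .
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa:=\frac{\nu}{6(n-2)}$ and $L:=M^{1/\kappa}$. By \eqref{Eqn:g} we have $g(\rho)\lesssim g(M)$ for $\rho\le2L$,
and $g(\rho)\lesssim\rho^\kappa\le M^{-1}\rho^{2\kappa}$ for $\rho\ge L$. So $f_1(z):=\chi(|z|/L)f(z)$ and $f_2:=f-f_1$
satisfy
\[
|f_1^{(j)}(z)|\lesssim g(M)|z|^{p+1-j},\qquad|f_2^{(j)}(z)|\lesssim M^{-1}|z|^{p+2\kappa+1-j},\qquad j=0,1,2 .
\]
Since $\theta+\frac1{12}\le\frac43\le p$, \eqref{Eqn:Holder} gives
\[
\big\||v|^p\big\|_{L^{b_\theta}}\lesssim_A\|v\|_{L^q}^\theta,\qquad
\big\||v|^{p+2\kappa}\big\|_{L^{b_\theta}}\lesssim_A\|v\|_{L^q}^{\theta+\frac1{12}}\le M\|v\|_{L^q}^\theta .
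\]
This proves \eqref{Eqn:Potential}. For \eqref{Eqn:Nonlin}, apply Proposition \ref{Prop:Chain} with $m=2$ to $f_1$ and $f_2$.
\end{proof}

\section{Consequences}\label{Sec:Cons}

\subsection{A Volterra inequality}

\begin{cor}\label{Cor:Volterra}
Let $u$ be an $\tilde H^k$-solution on $[0,T]$ with $h\le M$, where $M\ge3$. For all $\tau>0$ and $t\in[0,T]$,
\begin{equation}\label{Eqn:Volterra}
h(t)-h_0(t)\lesssim g(M)\Big(\tau^{-\nu}+\int_{t-\tau}^t(t-t')^{\frac\nu4-1}h(t')^{\frac54}\,dt'\Big).
\end{equation}
\end{cor}

\begin{proof}
Let $\theta\in\{0,\frac54\}$ and $s:=(1+\theta)\nu\in(0,1)$. Define $\sigma,r_1\in(2,\infty)$ by
\[
\frac n\sigma=\frac nq+s=\frac n2-1+(\theta-1)\nu,\qquad\frac n{r_1}=\frac n2-1+s .
\]
Then $\frac1{\sigma'}=\frac1{r_1}+\frac1{b_\theta}$, and
$\|D^su(t')\|_{L^{r_1}}\lesssim\|\nabla u(t')\|_{L^2}\lesssim1$. The Sobolev embedding, the dispersive estimate and
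\eqref{Eqn:Nonlin} give, for $0\le t'<t$,
\begin{align*}
\|e^{i(t-t')\Delta}f(u(t'))\|_{L^q}&\lesssim\|e^{i(t-t')\Delta}D^sf(u(t'))\|_{L^\sigma}\\
&\lesssim g(M)\,(t-t')^{(\theta-1)\nu-1}h(t')^\theta .
\end{align*}
Insert this in \eqref{Eqn:Duhamel}, with $\theta=0$ when $t-t'>\tau$ and $\theta=\frac54$ otherwise.
\end{proof}

\subsection{An estimate that is linear in the highest derivative}

\begin{cor}\label{Cor:Tame}
Let $1\le s\le k$. If $s\le2$, assume that $\|u\|_{L_t^\infty(L^{2^*}\cap L^q)(J)}\le A$. If $s>2$, assume that
$\|u\|_{L_t^\infty\tilde H^2(J)}\le A$. Then
\begin{equation}\label{Eqn:Tame}
\|D^sf(u)\|_{L_t^{a'}L_x^{r'}(J)}\lesssim_A\|u\|_{L_t^{1/\nu}L_x^q(J)}\|D^su\|_{L_t^aL_x^r(J)} .
\end{equation}
\end{cor}

\begin{proof}
We have $\frac1{r'}=\frac1r+\frac1{b_1}$ and $\frac1{a'}=\frac1a+\nu$. By H\"older's inequality in time, it is enough to
show that $\|D^sf(v)\|_{L^{r'}}\lesssim_A\|v\|_{L^q}\|D^sv\|_{L^r}$ for $v=u(t)$. If $s\le2$, this is \eqref{Eqn:Nonlin}
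with $\theta=1$.

If $s>2$, then $n\in\{3,4\}$, $p$ is an even integer, and $f$ is smooth. Fix an integer $m\ge\max(s,p+2)$. Write
$f=\sum_{d=p+1}^m\Phi_d$, where $\Phi_d$ is the Taylor term of degree $d$ at the origin for $d<m$, and $\Phi_m$ is the
remainder. Then $|\Phi_m^{(j)}(z)|\lesssim|z|^{m-j}$ for $0\le j\le m$, by Taylor's formula if $|z|\le1$ and by
\eqref{Eqn:g} if $|z|\ge1$. So Proposition \ref{Prop:Chain} applies to each $\Phi_d$. It remains to note that
\[
\big\||v|^{d-1}\big\|_{L^{b_1}}\le\|v\|_{L^q}\|v\|_{L^Q}^{d-2},\qquad Q:=\frac{d-2}{p-1}\,2^*\in[2^*,\infty),
\]
and that $\tilde H^2\subset L^Q$ because $n\le4$.
\end{proof}

\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Thm}

We assume Proposition \ref{Prop:Key} for now. Since $\bar u(-t)$ also solves \eqref{Eqn:NLS}, it is enough to treat
positive times. Let $\|u_0\|_{\tilde H^k}\le A$, and let $[0,T]$ be any interval on which $u$ exists. The energy is at
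most some $E=E(A)$, and $h_0\le M_0$ for some $M_0=M_0(A)\ge1$. None of the bounds below depends on $T$.

\begin{itemize}
\item \emph{Bound of $h$ in $L^\infty$.} Let $M:=\max(3,\sup_{[0,T]}h)<\infty$. Apply Proposition \ref{Prop:Key} with
$\ell_0:=(\eta/M_0)^{1/\nu}$. The hypothesis of \eqref{Eqn:KeyA} holds, so
$h(t_0)\le3\eta\ell^{-\nu}\le3M_0\Lambda^\nu$ for every $t_0\in(0,T]$. By \eqref{Eqn:Lambda},
\begin{equation}\label{Eqn:Close}
\log M\le\log(3M_0)+C(A)\,g(M)^{8/\nu^2}.
\end{equation}
The right-hand side is $o(\log M)$ as $M\to\infty$. Hence $M\le M_1$ for some $M_1=M_1(A)$.

\item \emph{Bound of $h$ in $L^{1/\nu}$.} Now take the $\eta$ and $\Lambda$ that correspond to $M_1$. They depend only on
$A$. Let $h_T(t):=\|e^{i(t-T)\Delta}u(T)\|_{L^q}$. By \eqref{Eqn:Strich}, \eqref{Eqn:Embed} and the conservation of energy,
$\|h_0+h_T\|_{L^{1/\nu}([0,T])}\lesssim1$. So $[0,T]$ is a union of $O_A(1)$ intervals on each of which
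$\|h_0+h_T\|_{L^{1/\nu}}\le\eta$.

Let $[c-\ell_0,c+\ell_0]$ be one of them. By \eqref{Eqn:KeyB}, each $t_0\in[c,c+\ell_0]$ is the right endpoint of an
interval of length at least $\ell_0/\Lambda$ on which $\|h\|_{L^{1/\nu}}\le3\eta$. Stepping backwards from $c+\ell_0$, we
cover $[c,c+\ell_0]$ with at most $\Lambda+1$ such intervals. The same argument for the solution $\bar u(T-t)$, in which
$h_T$ takes the place of $h_0$, covers $[c-\ell_0,c]$. Therefore
\begin{equation}\label{Eqn:Critical}
\|h\|_{L^{1/\nu}([0,T])}\lesssim_A1 .
\end{equation}

\item \emph{Bound in $\tilde H^k$.} Let $s\in\{1,\min(k,2)\}$. The norm $\|D^su\|_{S([0,T])}$ is finite by Proposition
\ref{Prop:Local} and interpolation. For $J=[t_1,t_2]\subset[0,T]$, \eqref{Eqn:Strich}, \eqref{Eqn:Tame} and the bound
$h\le M_1$ give
\[
\|D^su\|_{S(J)}\le C_0\|D^su(t_1)\|_{L^2}+C(A)\|h\|_{L^{1/\nu}(J)}\|D^su\|_{S(J)} .
\]
By \eqref{Eqn:Critical} we can divide $[0,T]$ into $O_A(1)$ intervals $J$ with $C(A)\|h\|_{L^{1/\nu}(J)}\le\frac12$.
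Iterating, we get $\|D^su\|_{S([0,T])}\lesssim_A1$. If $k>2$, this bounds $u$ in $L_t^\infty\tilde H^2$, and we may repeat
the argument with $s=k$. In all cases
\[
\|Du\|_{S([0,T])}+\|D^ku\|_{S([0,T])}\lesssim_A1 .
\]
So $u$ is global by Proposition \ref{Prop:Local}, and \eqref{Eqn:MainBound} follows from \eqref{Eqn:Embed}.

\item \emph{Scattering.} For $0\le t_1<t_2$, \eqref{Eqn:Duhamel}, \eqref{Eqn:Strich} and \eqref{Eqn:Tame} now give
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{\tilde H^k}\lesssim_A\|h\|_{L^{1/\nu}([t_1,t_2])} .
\]
By \eqref{Eqn:Critical} this tends to $0$ as $t_1\to\infty$. Hence $e^{-it\Delta}u(t)$ has a limit $u_{0,+}$ in
$\tilde H^k$. \qed
\end{itemize}

\section{Proof of Proposition \ref{Prop:Key}}\label{Sec:Key}

We use the localized Morawetz estimate in a form that keeps the local mass at one time on the right-hand side.
Its proof is in Subsection \ref{Subsec:Morawetz}, and is the only place where radial symmetry is needed.

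\begin{lem}\label{Lem:Morawetz}
Let $u$ be a radial $\tilde H^k$-solution on $[0,T]$. For every interval $I\subset[0,T]$, every $t_0\in I$ and every $R>0$,
\begin{equation}\label{Eqn:Morawetz}
\int_Ih(t)^{\frac1{2\nu}}\,dt\lesssim\|u(t_0)\|_{L^2(|x|\le R)}+\frac{|I|}{R}.
\end{equation}
\end{lem}

Write $G:=g(M)\ge1$. Let $\epsilon\in(0,1)$ be a parameter, to be fixed in Step 3, and let $\delta:=\epsilon^{5\nu/2}$.
No implicit constant depends on $\epsilon$ or $M$.

\medskip
\noindent\fbox{\textbf{Step 1}}\quad\emph{A time scale at which $h$ is small on average.}
\medskip

By Fubini's theorem and Hardy's inequality,
\[
\int_0^\infty\frac{\|u(t_0)\|^2_{L^2(|x|\le R)}}{R^2}\,\frac{dR}{R}
=\frac12\int_{\mathbb R^n}\frac{|u(t_0,x)|^2}{|x|^2}\,dx\lesssim1 .
\]
Let $R_0:=\ell_0^{1/2}/\epsilon$. The interval $[e^{-\epsilon^{-4}}R_0,R_0]$ has measure $\epsilon^{-4}$ with respect to
$\frac{dR}R$. So it contains an $R$ such that $\|u(t_0)\|_{L^2(|x|\le R)}\lesssim\epsilon^2R$. Set
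\begin{equation}\label{Eqn:Tau}
\tau:=\epsilon^2R^2\in\big[e^{-2\epsilon^{-4}}\ell_0,\ \ell_0\big].
\end{equation}
Lemma \ref{Lem:Morawetz} on $[t_0-2\tau,t_0]\cap[0,T]$ gives
$\int_{t_0-2\tau}^{t_0}h^{\frac1{2\nu}}\,dt\lesssim\epsilon^2R=\epsilon\tau^{1/2}$. By H\"older's inequality,
\begin{equation}\label{Eqn:Average}
\int_{t_0-2\tau}^{t_0}h^{\frac54}\,dt\lesssim\big(\epsilon\tau^{\frac12}\big)^{\frac{5\nu}2}\tau^{1-\frac{5\nu}2}
=\delta\,\tau^{1-\frac{5\nu}4}.
\end{equation}

\medskip
\noindent\fbox{\textbf{Step 2}}\quad\emph{A time at which the past can be discarded.}
\medskip

Let $K(t):=\int_{t-\tau}^t(t-t')^{\frac\nu4-1}h(t')^{\frac54}\,dt'$ be the integral in \eqref{Eqn:Volterra}.
By Fubini's theorem and \eqref{Eqn:Average},
\[
\int_{t_0-\tau}^{t_0}K(t)\,dt\lesssim\tau^{\frac\nu4}\int_{t_0-2\tau}^{t_0}h^{\frac54}\,dt\lesssim\delta\,\tau^{1-\nu}.
\]
Hence there is $\ell\in[\frac12\delta\tau,\delta\tau]$ with $K(t_0-\ell)\lesssim\tau^{-\nu}$. Let $t_1:=\max(t_0-\ell,0)$,
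so that $J=[t_1,t_0]$. Since $K(0)=0$, we have in either case
\[
K(t_1)\lesssim\tau^{-\nu}\le\delta^\nu\ell^{-\nu}.
\]
The kernel $(t-t')^{\frac\nu4-1}$ decreases in $t$. So for $t\in J$ the times $t'<t_1$ contribute at most $K(t_1)$ to
$K(t)$, and \eqref{Eqn:Volterra} becomes
\begin{equation}\label{Eqn:Restart}
h(t)\le h_0(t)+CG\delta^\nu\ell^{-\nu}+CG\int_{t_1}^t(t-t')^{\frac\nu4-1}h(t')^{\frac54}\,dt',\qquad t\in J .
\end{equation}

\medskip
\noindent\fbox{\textbf{Step 3}}\quad\emph{The continuity argument.}
\medskip

For $t\in J$, let $X(t):=\ell^\nu\max_{[t_1,t]}h$ in the case of \eqref{Eqn:KeyA}, and let
$X(t):=\|h\|_{L^{1/\nu}([t_1,t])}$ in the case of \eqref{Eqn:KeyB}. Convolution with $|t|^{\frac\nu4-1}$ has norm
$O(\ell^{\nu/4})$ on $L^\infty(J)$. It also maps $L^{\frac4{5\nu}}(\mathbb R)$ to $L^{\frac1\nu}(\mathbb R)$, by the
Hardy--Littlewood--Sobolev inequality. In both cases, \eqref{Eqn:Restart} and the hypothesis on $h_0$ therefore give
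\[
X(t)\le\eta+C_1G\delta^\nu+C_1G\,X(t)^{\frac54},\qquad X(t_1)\le\eta+C_1G\delta^\nu,
\]
where $C_1\ge1$ depends only on $n,k,\gamma,E$. We now choose
\[
\eta:=\tfrac14(4C_1G)^{-4},\qquad\epsilon:=(4C_1G)^{-2/\nu^2},
\]
so that $C_1G\delta^\nu=C_1G(4\eta)^{5/4}=\eta$. Then $X(t_1)\le2\eta$, and $X(t)\le4\eta$ implies $X(t)\le3\eta$.
Since $X$ is continuous, $X(t_0)\le3\eta$. This proves \eqref{Eqn:KeyA} and \eqref{Eqn:KeyB}.

Finally, \eqref{Eqn:Tau} shows that $\ell\in[\ell_0/\Lambda,\ell_0]$ with $\Lambda:=2\delta^{-1}e^{2\epsilon^{-4}}$, and
$\log\Lambda\lesssim\epsilon^{-4}\lesssim G^{8/\nu^2}$. \qed

\subsection{Proof of Lemma \ref{Lem:Morawetz}}\label{Subsec:Morawetz}

For real $w\in\mathcal C_c^\infty(\mathbb R^n)$ we have the local mass and momentum identities
\begin{align}
\frac d{dt}\int w|u|^2&=2\,\mathrm{Im}\int\bar u\,\nabla w\cdot\nabla u,\label{Eqn:Mass}\\
\frac d{dt}\,2\,\mathrm{Im}\int\bar u\,\nabla w\cdot\nabla u
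&=\int4\sum_{j,l}\partial_j\partial_lw\,\mathrm{Re}(\partial_j\bar u\,\partial_lu)
-|u|^2\Delta^2w+2H(u)\Delta w,\label{Eqn:Momentum}
\end{align}
where $H(z):=|z|^{2^*}g(|z|)-2F(z)$. They are justified at our regularity in the appendix. Since $g$ is increasing,
$\frac2ng(0)|z|^{2^*}\le H(z)\lesssim F(z)$.

In \eqref{Eqn:Momentum} take $w:=(\mu^2+|x|^2)^{1/2}\chi(|x|/R)$ with $0<\mu<R$, so that $|\nabla w|\lesssim1$.
On $|x|\le R$ the function $w$ is convex, $\Delta w\ge(\mu^2+|x|^2)^{-1/2}$, and $\Delta^2w\le0$ because $n\ge3$.
On $R\le|x|\le2R$ we have $|\nabla^jw|\lesssim R^{1-j}$. By the energy bound and Hardy's inequality, this region
contributes $O(R^{-1})$ to the right-hand side. Integrate over $I$, let $\mu\to0$, and add the trivial bound
$\int_{|x|>R}|u|^{2^*}/|x|\lesssim R^{-1}$. We get
\[
\int_I\int_{\mathbb R^n}\frac{|u|^{2^*}}{|x|}\,dx\,dt\lesssim\sup_{t\in I}\|u(t)\|_{L^2(|x|\le2R)}+\frac{|I|}R .
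\]
Let $m(t):=\|\chi(\frac{|x|}{2R})u(t)\|_{L^2}$. By \eqref{Eqn:Mass}, $|\frac d{dt}m^2|\lesssim m/R$. So the supremum above
is at most $\|u(t_0)\|_{L^2(|x|\le4R)}+O(|I|/R)$.

Since $u$ is radial, the Cauchy--Schwarz inequality gives
$|u(t,x)|\le\int_{|x|}^\infty|\partial_\rho u|\,d\rho\lesssim|x|^{-\frac{n-2}2}$.
Let $Q:=2^*+\frac2{n-2}$. Then $\frac nQ=\frac{n-2}2-\frac1Q$, and $2\nu Q\le1$ because $Q\le8$. By H\"older's inequality,
$h\le\|u\|_{L^{2^*}}^{1-2\nu Q}\|u\|_{L^Q}^{2\nu Q}$. Hence
\[
h(t)^{\frac1{2\nu}}\lesssim\int_{\mathbb R^n}|u(t)|^Q\,dx\lesssim\int_{\mathbb R^n}\frac{|u(t)|^{2^*}}{|x|}\,dx .
\]
Replacing $R$ with $R/4$, we obtain \eqref{Eqn:Morawetz}. \qed

\section{Appendix}

We prove Proposition \ref{Prop:Local}, and we justify \eqref{Eqn:Mass} and \eqref{Eqn:Momentum}.

\subsection{Existence and uniqueness}

Following Kato \cite{K1}, we contract in a metric that involves no derivatives. Let $J:=[-T,T]$, and normalize
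$\|v\|_{\tilde H^k}=\|Dv\|_{L^2}+\|D^kv\|_{L^2}$. Let $\mathcal X$ be the set of $u\in L_t^\infty\tilde H^k(J)$ such that
\[
u-e^{it\Delta}u_0\in L_t^aL_x^r(J),\qquad\|Du\|_{S(J)}+\|D^ku\|_{S(J)}\le2C_0A .
\]
By weak-$*$ compactness, $\mathcal X$ is complete for the distance $\|u-v\|_{L_t^aL_x^r(J)}$. For $u,v\in\mathcal X$ and
$s\in\{1,k\}$ we have
\begin{align}
\|D^sf(u)\|_{L_t^{a'}L_x^{r'}(J)}&\lesssim_AT^\nu,\label{Eqn:Loc1}\\
\|f(u)\|_{L_t^\infty L_x^{r'}(J)}&\lesssim_A1,\label{Eqn:Loc2}\\
\|f(u)-f(v)\|_{L_t^{a'}L_x^{r'}(J)}&\lesssim_AT^\nu\|u-v\|_{L_t^aL_x^r(J)}.\label{Eqn:Loc3}
\end{align}
Indeed, \eqref{Eqn:Loc1} follows from \eqref{Eqn:Tame}. The bound \eqref{Eqn:Loc2} follows from \eqref{Eqn:Potential} with
$\theta=\frac12$, since $\frac1{r'}=\frac1{2^*}+\frac1{b_{1/2}}$. The bound \eqref{Eqn:Loc3} follows from
\eqref{Eqn:Potential} with $\theta=1$, since
\[
|f(u)-f(v)|\lesssim\big(|u|^pg(|u|)+|v|^pg(|v|)\big)|u-v| .
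\]
By \eqref{Eqn:Strich}, the right-hand side of \eqref{Eqn:Duhamel} is a contraction of $\mathcal X$ if $T=T(A)$ is small,
and it takes values in $\mathcal C(J,\tilde H^k)$. This proves existence.

The proofs of \eqref{Eqn:Loc2} and \eqref{Eqn:Loc3} use only a bound in $L_t^\infty\tilde H^k$. So the difference of two
$\tilde H^k$-solutions with the same data lies in $L_t^aL_x^r$ locally in time, by \eqref{Eqn:Loc2}, and it vanishes on
short intervals, by \eqref{Eqn:Loc3}. This proves uniqueness. It follows that every $\tilde H^k$-solution agrees near each
time with a fixed point as above, and hence $Du,D^ku\in L_t^aL_x^r$ locally in time.

\subsection{Conservation laws}

We argue directly on the solution, in the spirit of \cite{O}. Let $u$ be an $\tilde H^k$-solution on a compact interval,
let $P_\mu$ be a standard mollifier in $x$, and let $u_\mu:=P_\mu u$. Then
\[
i\partial_tu_\mu+\Delta u_\mu=f(u_\mu)+e_\mu,\qquad e_\mu:=P_\mu f(u)-f(u_\mu).
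\]
By \eqref{Eqn:Potential} and dominated convergence, the maps $v\mapsto f(v)\in L^{r'}$ and
$v\mapsto f^{(1)}(v)\in L^{b_1}$ are continuous on $L^{2^*}\cap L^q$. So, for almost every $t$, both $f(u_\mu(t))$ and
$P_\mu f(u(t))$ tend to $f(u(t))$ in $W^{1,r'}$ as $\mu\to0$, with norms $O_u(1+\|\nabla u(t)\|_{L^r})$. Since $a>2$, we
get $e_\mu\to0$ in $L_t^2W_x^{1,r'}$, and this space embeds in $L_t^2L_x^2$. Therefore
\[
\Big|\frac d{dt}E(u_\mu)\Big|
\le\|\nabla u_\mu\|_{L^r}\|\nabla e_\mu\|_{L^{r'}}+\|f(u_\mu)\|_{L^2}\|e_\mu\|_{L^2}\longrightarrow0
\quad\text{in }L_t^1,
\]
and the energy of $u$ is conserved. Likewise, integration by parts shows that $u_\mu$ satisfies \eqref{Eqn:Mass} and
\eqref{Eqn:Momentum} up to errors $O_w\big(\|e_\mu\|_{L^2}\|\nabla u_\mu\|_{L^2}\big)$. These tend to $0$ in $L_t^1$, so
both identities hold for $u$. \qed

\end{document}
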